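\documentclass[12pt,reqno,a4paper]{amsart}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}

\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\Sp}{\mathbb S}
\newcommand{\e}{\mathrm e}
\renewcommand{\i}{\mathrm i}
\renewcommand{\d}{\mathrm d}
\newcommand{\ep}{\varepsilon}
\newcommand{\bS}{\mathbf S}
\newcommand{\cC}{\mathcal C}
\newcommand{\cE}{\mathcal E}
\newcommand{\cK}{\mathcal K}
\newcommand{\cN}{\mathcal N}
\newcommand{\cO}{\mathcal O}
\newcommand{\cT}{\mathcal T}
\newcommand{\cU}{\mathcal U}
\newcommand{\cY}{\mathcal Y}
\newcommand{\inp}[1]{\langle #1\rangle}
\DeclareMathOperator*{\slim}{s-lim}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{proposition}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{corollary}[thm]{Corollary}
\newtheorem{cond}[thm]{Condition}
\theoremstyle{definition}
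\newtheorem{defn}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}
\newtheorem{remarks}[thm]{Remarks}
\numberwithin{equation}{section}

\title{The screening limit in $N$-body Coulomb scattering}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We justify the screening and renormalization method for $N$ quantum particles with arbitrary charges. Let the Coulomb forces be smoothly screened at distance $1/\ep$, and consider channels given by discrete cluster eigenvalues. After multiplication by explicit phases the scattering matrix converges weakly to Dollard's Coulomb scattering matrix, at every energy outside the thresholds and eigenvalues. For a collision of two fragments we prove pointwise convergence of the amplitudes, with all derivatives and with error $O(\ep)$. This covers non-forward elastic scattering, excitation, rearrangement and complete break-up, in particular break-up into three charged particles. Our phases contain a term of order $\ep\log\ep$ which is absent from the customary ones. The proof has two ingredients. One is a construction of distorted plane waves which is uniform in the screening radius. The other is a Mourre estimate for a shifted generator of dilations, which separates the incoming from the outgoing error terms and is stable under screening.
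\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Setting}

We consider $N\ge2$ particles in $\R^3$ with masses $m_i>0$ and charges $e_i\in\R$. Their configuration space is $X=\{x\in\R^{3N}\mid\sum m_ix_i=0\}$, of dimension $n=3N-3$, with the metric $|x|^2=\sum m_i|x_i|^2$. With $p=-\i\nabla$ the Hamiltonians of this paper are
\begin{equation}\label{eq:H}
\begin{split}
H_\ep&=\tfrac12p^2+\sum_{i<j}V_{ij,\ep}(x_i-x_j),\quad \ep\in[0,1],\\
V_{ij,\ep}(z)&=e_ie_j|z|^{-1}g(\ep|z|)+V^{\rm s}_{ij}(z).
\end{split}
\end{equation}
We write $\hat x=x/|x|$, $\inp x=(1+|x|^2)^{1/2}$, $L^2_s=\inp x^{-s}L^2(X)$ and $D=x\cdot\nabla$. Inner products are conjugate linear in the first entry.

\begin{cond}\label{cond}
The screening function $g\in C^\infty([0,\infty);\R)$ satisfies $g(0)=1$, and it decays rapidly at infinity together with all its derivatives. The short-range potentials $V^{\rm s}_{ij}\in C^\infty(\R^3\setminus\{0\};\R)$ satisfy, for all multi-indices $\gamma$,
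\[
|\partial^\gamma V^{\rm s}_{ij}(z)|\le C_\gamma|z|^{-1-|\gamma|}\inp z^{-1}.
\]
\end{cond}

This condition is imposed throughout. It makes $H_\ep$ self-adjoint on the Sobolev space $\mathsf H^2(X)$. The usual choices are Yukawa screening, $g(r)=\e^{-r}$, and more generally $g(r)=\exp(-r^l)$ with $l\in\N$. Since $(g(r)-1)/r$ is a symbol of order $-1$ on $[0,\infty)$, we have
\begin{subequations}
\begin{align}
|\partial^\gamma(V_{ij,\ep}-V_{ij,0})(z)|&\le C_\gamma\ep^2|z|^{1-|\gamma|}\inp{\ep z}^{-2},\quad|\gamma|\ge1,\label{eq:diffV}\\
\|D^lB_\ep\|_{L^\infty}&\le C_l\ep,\quad l\ge0,\label{eq:diffH}
\end{align}
\end{subequations}
where $B_\ep$ denotes the function $H_\ep-H_0$.

For $\ep>0$ the interactions are short-range and ordinary scattering theory applies. The Coulomb Hamiltonian $H_0$ requires Dollard's modified wave operators \cite{Do1}, and the screened amplitudes in general have no limit as $\ep\to0$. Dalitz \cite{Da} conjectured for potential scattering that the divergence is only a phase factor. The corresponding statement for several particles is the basis of the \emph{screening and renormalization method} of few-body physics \cite{ASZ,AS,DFS}: One computes an amplitude for $\ep>0$ at given energy and angles, removes a known phase, and lets $\ep\to0$.

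To our knowledge it has been an open problem to prove that this procedure converges to the Coulomb amplitude for general systems with $N\ge3$, notably for break-up into three or more charged fragments. We solve this problem under Condition~\ref{cond}. No assumption is made on the signs or sizes of the charges, and we obtain a rate of convergence.

\subsection{Main results}

\subsubsection{Channels and renormalization}

Let $a$ be a partition of $\{1,\dots,N\}$ into $\#a$ clusters. We write $c>a$ if the partition $c$ is strictly coarser than $a$. Let $X_a\subseteq X$ be the subspace on which the particles of each cluster coincide, and let $X^a$ be its orthogonal complement. Accordingly $x=x_a+x^a$, and
\[
H_\ep=\tfrac12p_a^2+H^a_\ep+V_{a,\ep}.
\]
Here $H^a_\ep$ is the internal Hamiltonian on $L^2(X^a)$, and $V_{a,\ep}$ is the sum of the pair potentials linking different clusters. If $\#a=N$, then $H^a_\ep=0$ on $\mathbb C$. We put $n_a=\dim X_a$ and $X_a'=X_a\setminus\bigcup_{c>a}X_c$. The unit sphere of $X_a$ is denoted by $\Sp_a$, and $\Sp_a'=\Sp_a\cap X_a'$.

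The threshold set of the Coulomb system is $\cT=\bigcup_{\#a\ge2}\sigma_{\rm pp}(H^a_0)$. We call $E>\min\cT$ a \emph{regular energy} if it does not belong to the closed countable set $\cT\cup\sigma_{\rm pp}(H_0)$, and we then set
\[
d(E)=E-\max\bigl(\cT\cap(-\infty,E]\bigr)>0.
\]
By \cite{FH2} every $E>0$ is regular, with $d(E)=E$.

Let $\#a\ge2$, and let $\lambda_0$ be an isolated eigenvalue of $H^a_0$ of finite multiplicity, with eigenprojection $\Pi_0$. By \eqref{eq:diffH} the spectrum of $H^a_\ep$ near $\lambda_0$ consists, for small $\ep$, of eigenvalues of the form $\lambda_0+O(\ep)$.

\begin{defn}\label{def:match}
Let $\lambda_\ep$ be any of these eigenvalues, let $u_\ep$ be any associated normalized eigenfunction, and set $u_0=\Pi_0u_\ep/\|\Pi_0u_\ep\|$. Then the screened channel $\alpha_\ep=(a,\lambda_\ep,u_\ep)$ and the Coulomb channel $\alpha_0=(a,\lambda_0,u_0)$ are said to be \emph{matched}.
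\end{defn}

If $\lambda_0$ is simple, $u_0$ can be taken independent of $\ep$. In general screening splits the eigenvalue, and $u_0$ may depend on $\ep$. All our bounds are uniform in these choices.

Let $\nu$ run over the unordered pairs of clusters of $a$. Denote by $q_\nu$ the product of the two total charges, by $m_\nu$ the reduced mass, and by $r_\nu(y)$ the distance between the two clusters in the configuration $y\in X_a$. For a momentum $\xi\in X'_a$ the relative speeds are $v_\nu=r_\nu(\xi)$, and the Sommerfeld parameters are $\eta_\nu=q_\nu/v_\nu$. For $t>0$ we define
\begin{equation}\label{eq:Theta}
\begin{split}
\Theta_{a,\ep}(t,\xi)&=\sum_\nu\eta_\nu\int_{1/(2m_\nu v_\nu)}^{tv_\nu}g(\ep r)\,\frac{\d r}r+\vartheta_a(\xi)\,\ep\log(1/\ep),\\
\vartheta_a(\xi)&=g'(0)\Bigl(\sum_\nu\nabla_\xi\eta_\nu\Bigr)\cdot\Bigl(\sum_\nu v_\nu\nabla_\xi\eta_\nu\Bigr).
\end{split}
\end{equation}
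For $\ep=0$ this is Dollard's phase $\sum\eta_\nu\log(2m_\nu v_\nu^2t)$. For $\ep>0$ it has a finite limit $\Theta_{a,\ep}(\infty,\xi)$. In either case we consider the wave operators
\begin{equation}\label{eq:W}
W^\pm_{\alpha_\ep}f=\lim_{t\to\infty}\e^{\pm\i tH_\ep}\Bigl(u_\ep\otimes\e^{\mp\i\left(t(p_a^2/2+\lambda_\ep)+\Theta_{a,\ep}(t,p_a)\right)}f\Bigr),\quad f\in L^2(X_a).
\end{equation}
Their existence is classical, and it also follows from the proof of Proposition~\ref{prop:rep}. The channel energy $p_a^2/2+\lambda_\ep$ is diagonalized by the unitary map
\[
(\Gamma_{\alpha_\ep}f)(E,\omega)=k^{(n_a-2)/2}\hat f(k\omega),\quad k=\sqrt{2(E-\lambda_\ep)},\ \ \omega\in\Sp_a,
\]
where $\hat f$ is the unitary Fourier transform of $f$.

Take a second pair of matched channels $\beta_\ep=(b,\lambda'_\ep,u'_\ep)$ and $\beta_0$. Quantities belonging to these carry a prime. By the intertwining property the operator
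$\Gamma_{\beta_\ep}(W^+_{\beta_\ep})^*W^-_{\alpha_\ep}\Gamma_{\alpha_\ep}^*$ is given by a family of contractions
\[
\widetilde S_\ep(E)\colon L^2(\Sp_a)\to L^2(\Sp_b),
\]
defined for almost every $E$. For $\ep=0$ this is the $\beta\alpha$-entry of the \emph{Coulomb scattering matrix}. For $\ep>0$ let $S_\ep(E)$ be the corresponding entry of the ordinary short-range scattering matrix, obtained by deleting $\Theta$ from \eqref{eq:W}. Then $\widetilde S_\ep(E)$ is the \emph{renormalized screened scattering matrix}:
\begin{equation}\label{eq:ren}
\widetilde S_\ep(E)=\e^{\i\Theta_{b,\ep}(\infty,k'\omega')}\,S_\ep(E)\,\e^{\i\Theta_{a,\ep}(\infty,k\omega)}.
\end{equation}

\subsubsection{Convergence at fixed energy}

Our first result allows any number of fragments in both channels.

\begin{thm}\label{thm:weak}
Let $I\subset(\max\{\lambda_0,\lambda_0'\},\infty)$ be a compact interval of regular energies. Then there exists $\ep_0>0$ such that the following holds for $\ep\in[0,\ep_0]$.
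\begin{enumerate}[(1)]
\item The family $\widetilde S_\ep(\cdot)$ has a weakly continuous version on $I$.
\item For any $\varphi\in C_{\rm c}^\infty(\Sp_a')$ and $\varphi'\in C_{\rm c}^\infty(\Sp_b')$ the function $\inp{\varphi',\widetilde S_\ep(\cdot)\varphi}$ is smooth. For any $m\ge0$ there exists $C>0$, independent of $\ep$, such that
\[
\sup_{E\in I}\bigl|\partial_E^m\bigl\langle\varphi',\bigl(\widetilde S_\ep(E)-\widetilde S_0(E)\bigr)\varphi\bigr\rangle\bigr|\le C\ep.
\]
\end{enumerate}
In particular $\widetilde S_\ep(E)-\widetilde S_0(E)\to0$ weakly as $\ep\to0$, uniformly in $E\in I$.
\end{thm}

\begin{remarks}
\begin{enumerate}[1)]
\item The screening limit for wave packets, which involves an average over the energy, goes back to Dollard \cite{Do2}. For two particles with central forces Taylor \cite{Ta} used partial waves to prove convergence at fixed energy, as a distribution in the angle. Theorem~\ref{thm:weak} is an $N$-body version of that statement, with a rate.
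\item Weak continuity of the unscreened scattering matrix is known for more general potentials and channels, see Skibsted \cite{Sk2}. Our concern is the dependence on $\ep$.
\end{enumerate}
\end{remarks}

\subsubsection{Pointwise convergence of the amplitudes}

Weak convergence does not control differential cross sections. For these we need the kernels $\widetilde S_\ep(E,\omega',\omega)$, which are the scattering amplitudes up to kinematic factors.

\begin{defn}\label{def:adm}
Let $\#a=2$, and let $E>\max\{\lambda_0,\lambda'_0\}$ be regular. For $\omega\in\Sp_a$ and $\omega'\in\Sp_b$ put $\xi=\sqrt{2(E-\lambda_0)}\,\omega$ and $\xi'=\sqrt{2(E-\lambda'_0)}\,\omega'$. The triple $(E,\omega',\omega)$ is \emph{admissible} if
\begin{enumerate}[(i)]
\item\label{adm1} $\tfrac12|\xi'_c|^2<d(E)$ for all $c>b$,
\item\label{adm2} $\xi'\ne\xi$ in case $b=a$.
\end{enumerate}
\end{defn}

The admissible triples form an open set. The following is the principal result of the paper.

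\begin{thm}\label{thm:point}
Let $\#a=2$, and let $\mathcal G$ be a compact set of admissible triples. Then there exists $\ep_0>0$ such that for $\ep\in[0,\ep_0]$ the kernel $\widetilde S_\ep(E,\omega',\omega)$ is smooth near $\mathcal G$, and for every derivative $\partial^\gamma$ with respect to $(E,\omega',\omega)$
\begin{equation}\label{eq:main}
\sup_{\mathcal G}\bigl|\partial^\gamma\bigl(\widetilde S_\ep-\widetilde S_0\bigr)(E,\omega',\omega)\bigr|\le C_\gamma\ep.
\end{equation}
In particular $|S_\ep(E,\omega',\omega)|^2=|\widetilde S_0(E,\omega',\omega)|^2+O(\ep)$ on $\mathcal G$.
\end{thm}

\begin{remarks}
\begin{enumerate}[1)]
\item Dalitz's conjecture was established in perturbation theory by Gorshkov \cite{Go} and Weinberg \cite{We}. Smooth screening of the two-body Coulomb potential was studied further in \cite{GT}. We claim no novelty for the mere existence of the limit for two particles with central forces.
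\item For three particles the method was developed through integral equations by Alt, Sandhas and Ziegelmann \cite{ASZ}, with two of the particles charged. Alt and Sandhas \cite{AS} treated two-fragment amplitudes with three charges. See \cite{DFS} for its use in proton--deuteron break-up. We do not use integral equations.
\item Smoothness of amplitudes for a fixed Hamiltonian is due to Isozaki--Kitada \cite{IK} for $N=2$, and to Skibsted \cite{Sk1} and Bommier \cite{Bo} for $N$-body systems with a two-cluster initial channel. We follow their scheme of combining WKB solutions with microlocal resolvent bounds.
\item The first term of \eqref{eq:Theta}, at $t=\infty$, gives the customary renormalization phase \cite{Ta}. By \eqref{eq:main}, using only that term leaves the error
\[
-\i\bigl(\vartheta_a(\xi)+\vartheta_b(\xi')\bigr)\ep\log(1/\ep)\,\widetilde S_0(E,\omega',\omega)+O(\ep).
\]
For two clusters $\vartheta_a=g'(0)\eta_\nu^2/(m_\nu v_\nu)$. Thus the logarithm does occur for Yukawa screening, while it is absent for $g(r)=\exp(-r^l)$, $l\ge2$.
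\item We do not treat sharp cut-offs, for which a failure of the customary renormalization has been reported \cite{GGSW}. Nor do we treat channels given by embedded or threshold eigenvalues.
\end{enumerate}
\end{remarks}

\subsubsection{Application to binary reactions and break-up}

If $\#b=2$, the only partition $c>b$ has $X_c=\{0\}$, and \ref{adm1} holds automatically. If $\#b=N$, then $\tfrac12|\xi'|^2=E=d(E)$, and \ref{adm1} says exactly that $\omega'\in\Sp'_b$. Hence Theorem~\ref{thm:point} contains the following statement.

\begin{corollary}\label{cor}
Let $\#a=2$. The bound \eqref{eq:main} holds locally uniformly in the following cases.
\begin{enumerate}[(1)]
\item Two outgoing fragments: at all regular energies where both channels are open, and at all angles, except for $\omega'=\omega$ when $(b,\lambda'_0)=(a,\lambda_0)$.
\item Complete break-up, $N\ge3$: at all $E>0$, all $\omega$, and all $\omega'$ for which no two outgoing particles have the same velocity.
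\end{enumerate}
\end{corollary}

For $N=3$ there are no other types of outgoing channels. Examples are proton--deuteron break-up with local nuclear forces, and the ionization of hydrogen by electron or positron impact.

\subsection{Key bounds}

Let $A=\tfrac12(x\cdot p+p\cdot x)$ be the generator of dilations. For $\kappa\ge0$ we introduce the shifted generator
\[
A_\kappa=\e^{\i\kappa\inp x}A\,\e^{-\i\kappa\inp x}=A-\kappa|x|^2/\inp x,
\]
and we let $P_\pm$ be its spectral projections for the two half-lines. For integers $M,l\ge0$ put
\[
\|f\|_{\cK^\pm_{M,l}}=\|\inp{A_\kappa}^MP_\mp f\|+\|\inp{A_\kappa}^{-l}P_\pm f\|.
\]
Let $\cK^\pm_{M,l}$ be the completion of the space of those $f\in L^2$ for which this norm is finite. One may think of $\cK^+$ as a space of outgoing waves and of $\cK^-$ as a space of incoming ones. The inner product extends to a bounded pairing of $\cK^-_{M,l}$ with $\cK^+_{l,M}$. We write $R_\ep(z)=(H_\ep-z)^{-1}$.

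\begin{thm}\label{thm:key}
Let $E_0$ be regular and $0\le\kappa<\sqrt{2d(E_0)}$. Then there exist a compact interval $I$ with $E_0$ in its interior and $\ep_0>0$ with the following property. For any integers $m\ge0$ and $l\ge1$, and with $M=l+m+2$, the limits $R_\ep(E+\i0)$, $\ep\in[0,\ep_0]$, exist in $\mathcal L(\cK^+_{M,l},\cK^+_{l,M})$, uniformly in $E\in I$. In the norm of $C^m\bigl(I;\mathcal L(\cK^+_{M,l},\cK^+_{l,M})\bigr)$ they obey
\[
\|R_\ep(\cdot+\i0)\|\le C,\qquad\|R_\ep(\cdot+\i0)-R_0(\cdot+\i0)\|\le C\ep.
\]
\end{thm}

\begin{remark}
Taking $\kappa=0$ suffices for Theorem~\ref{thm:weak}, whereas break-up requires $\kappa$ arbitrarily close to $\sqrt{2d(E_0)}$. For a fixed Hamiltonian, resolvent bounds reaching this radial velocity are known, see \cite{Sk1,Wa,GIS}. The idea of comparing $A$ with a multiple of $\inp x$ belongs to that circle of works. Using $A_\kappa$ as the conjugate operator is convenient here, since it tolerates Coulomb singularities and reduces the dependence on $\ep$ to \eqref{eq:diffH}.
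\end{remark}

Theorem~\ref{thm:key} is proved in Section~\ref{sec:res}. Section~\ref{sec:wkb} contains the construction of distorted plane waves, where the phase \eqref{eq:Theta} arises from the eikonal equation. In Section~\ref{sec:stat} we express the scattering matrix by these two ingredients and deduce Theorems~\ref{thm:weak} and \ref{thm:point}.

\section{Uniform resolvent bounds}\label{sec:res}

We first quote two results from the literature. After a short classical motivation we prove a Mourre estimate for $A_\kappa$, and then Theorem~\ref{thm:key}.

\subsection{Results from Mourre theory}

Let $A^a$ be the generator of dilations on $X^a$. We use the $N$-body Mourre estimate \cite{PSS,FH1} in the following form, see also \cite[Section~6.4]{DG}.

\begin{thm}\label{thm:mourre}
Let $\delta>0$.
\begin{enumerate}[(1)]
\item\label{m1} For any partition $a$, any real number lies in an open interval $J$ such that
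\[
1_J(H_0^a)\,\i[H_0^a,A^a]\,1_J(H_0^a)\ge-\delta1_J(H^a_0).
\]
\item\label{m2} Any regular energy $E$ lies in an open interval $J$ such that
\[
1_J(H_0)\,\i[H_0,A]\,1_J(H_0)\ge(2d(E)-\delta)1_J(H_0).
\]
\end{enumerate}
\end{thm}

The next result is due to Jensen--Mourre--Perry \cite{JMP} and Jensen \cite[Section~2]{Je}.

\begin{thm}\label{thm:jensen}
Let $\mathbf H$ and $\mathbf A$ be self-adjoint operators on a Hilbert space, and let $P_\pm$ be the spectral projections of $\mathbf A$ for the two half-lines. Assume the following.
\begin{enumerate}[(i)]
\item The space $\mathcal D(\mathbf H)\cap\mathcal D(\mathbf A)$ is a core for $\mathbf H$. The operators $\e^{\i t\mathbf A}$, $|t|\le1$, preserve $\mathcal D(\mathbf H)$ and are uniformly bounded on it.
\item Each of the successive commutator forms $\i[\mathbf H,\mathbf A]$, $\i[\i[\mathbf H,\mathbf A],\mathbf A],\dots$ on that core is bounded below and closable, and the domain of the associated operator contains $\mathcal D(\mathbf H)$.
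\item For some open interval $J$ and $c>0$ one has $1_J(\mathbf H)\i[\mathbf H,\mathbf A]1_J(\mathbf H)\ge c1_J(\mathbf H)$.
\end{enumerate}
Let $I\subset J$ be compact, $s>1$ and $R=(\mathbf H-z)^{-1}$. Then the operators
\begin{gather*}
\inp{\mathbf A}^{-s}R\inp{\mathbf A}^{-s},\qquad\inp{\mathbf A}^{s-1}P_-R\inp{\mathbf A}^{-s},\\
\inp{\mathbf A}^{-s}RP_+\inp{\mathbf A}^{s-1},\qquad\inp{\mathbf A}^sP_-RP_+\inp{\mathbf A}^s
\end{gather*}
are bounded uniformly for $\operatorname{Re}z\in I$ and $0<\operatorname{Im}z\le1$.
\end{thm}

\subsection{Classical Mechanics}

This subsection serves only as motivation. At total energy $E$, freely moving bound clusters have momentum $|\xi|\ge\sqrt{2d(E)}$. Along such a motion
\[
\tfrac{\d}{\d t}\bigl(x\cdot\xi-\kappa|x|\bigr)=\xi^2-\kappa\,\hat x\cdot\xi\ge|\xi|(|\xi|-\kappa).
\]
So the observable $x\cdot\xi-\kappa|x|$ increases in every open channel if $\kappa<\sqrt{2d(E)}$. With respect to it a wave counts as incoming whenever its radial velocity is less than $\kappa$, even if it moves away from the origin.

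\subsection{A shifted Mourre estimate}

\begin{lemma}\label{lem:shift}
Under the assumptions of Theorem~\ref{thm:key} there exist an open interval $J\ni E_0$ and $c,\ep_0>0$ such that for all $\ep\in[0,\ep_0]$
\[
1_J(H_\ep)\,\i[H_\ep,A_\kappa]\,1_J(H_\ep)\ge c1_J(H_\ep).
\]
\end{lemma}

\begin{proof}
\textit{Step I.} Put $\zeta=\nabla(|x|^2/\inp x)$, so that $\zeta-\hat x\to0$ at infinity. Then
\begin{equation}\label{eq:split}
\begin{split}
2\i[H_0,A_\kappa]&=\bigl(\i[H_0,A]-\kappa^2\bigr)+K,\\
K&=\i[H_0,A]-2\kappa\operatorname{Re}(\zeta\cdot p)+\kappa^2.
\end{split}
\end{equation}
We claim that for any $\delta>0$ there is an open interval $J\ni E_0$ such that
\begin{equation}\label{eq:K}
1_J(H_0)K1_J(H_0)\ge-C\delta1_J(H_0),
\end{equation}
with $C$ independent of $\delta$.

Every unit vector $\theta\in X$ lies in $X'_a$ for exactly one $a$, and $\#a\ge2$. In a small conic neighbourhood of $\theta$ we have $|\hat x-\theta|\le\delta$, and $V_{a,0}$ and $DV_{a,0}$ are $O(|x|^{-1})$. Choose finitely many such neighbourhoods covering $X\setminus\{0\}$, with data $(\theta_j,a_j)$, $j\ge1$. Choose a smooth real partition $\sum_{j\ge0}\chi_j^2=1$ with $\chi_0$ compactly supported. For $j\ge1$ we require $\chi_j$ to be supported in the $j$th neighbourhood, away from the origin, and to be homogeneous of degree zero at infinity. Set
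\[
H_j=\tfrac12p_{a_j}^2+H_0^{a_j},\qquad K_j=(p_{a_j}-\kappa\theta_j)^2+\i[H_0^{a_j},A^{a_j}],\quad j\ge1.
\]

Let $\psi\in C_{\rm c}^\infty((E_0-1,E_0+1))$ with $0\le\psi\le1$ and $\psi=1$ near $E_0$. We decompose $H_j$ with respect to $p_{a_j}$ and apply Theorem~\ref{thm:mourre}~\ref{m1} in each fibre. Only a compact range of internal energies is involved. Therefore, if the support of $\psi$ is short enough,
\begin{equation}\label{eq:Kj}
\psi(H_j)K_j\psi(H_j)\ge-\delta,\quad j\ge1.
\end{equation}
By the IMS formula $K$ equals
\[
\sum_{j\ge1}\chi_jK_j\chi_j-2\kappa\operatorname{Re}\Bigl(\sum_{j\ge1}\chi_j^2(\hat x-\theta_j)\cdot p\Bigr),
\]
up to a form which is compact on $\mathsf H^2$. The vector field in the last term has length at most $\delta$. Moreover $H_j\chi_j-\chi_jH_0$ is compact from $\mathsf H^2$ to $L^2$, and hence $\chi_j\psi(H_0)-\psi(H_j)\chi_j$ is compact from $L^2$ to $\mathsf H^2$. With \eqref{eq:Kj} this gives $\psi(H_0)K\psi(H_0)\ge-C\delta$ modulo a compact operator. As $E_0$ is not an eigenvalue, the compact operator has norm at most $\delta$ on the range of $1_J(H_0)$ for small $J$. This proves \eqref{eq:K}.

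\smallskip\noindent
\textit{Step II.} We have $\kappa^2<2d(E_0)$. So \eqref{eq:split}, \eqref{eq:K} and Theorem~\ref{thm:mourre}~\ref{m2} yield $c>0$ and a real $\psi\in C_{\rm c}^\infty(\R)$, equal to one on an open interval $J\ni E_0$, such that
\[
\psi(H_0)\,\i[H_0,A_\kappa]\,\psi(H_0)\ge2c\,\psi(H_0)^2.
\]
Note that $\i[B_\ep,A_\kappa]=-DB_\ep$. By \eqref{eq:diffH} both sides therefore change by $O(\ep)$ in norm when $H_0$ is replaced by $H_\ep$. Multiplying by $1_J(H_\ep)$ from both sides we obtain the assertion for small $\ep$.
\end{proof}

\subsection{Proof of the key bounds}

\begin{proof}[Proof of Theorem~\ref{thm:key}]
\textit{Step I.} The group $\e^{\i tA_\kappa}$ preserves $\mathsf H^2$ and the Schwartz space. Let $V_\ep$ be the total potential. The $j$th commutator of $H_\ep$ with $A_\kappa$ is the sum of $2^{j-1}p^2$, a symmetric first order operator with bounded coefficients, and $(-D)^jV_\ep$. The last function is dominated by a multiple of $\sum_{i<i'}|x_i-x_{i'}|^{-1}$, uniformly in $\ep$.

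By Hardy's inequality and Lemma~\ref{lem:shift}, Theorem~\ref{thm:jensen} thus applies to $\mathbf H=\bigoplus_jH_{\ep_j}$ and $\mathbf A=\bigoplus_jA_\kappa$, for any sequence $(\ep_j)$ in $[0,\ep_0]$. Consequently its four bounds hold for $H_\ep$ uniformly in $\ep\in[0,\ep_0]$. Fix a compact interval $I\subset J$ with $E_0$ in its interior. Inserting $1=P_++P_-$ on both sides of the resolvent we obtain, as in \cite{Je},
\begin{equation}\label{eq:onestep}
\|R_\ep(z)f\|_{\cK^+_{M-1,l+1}}\le C\|f\|_{\cK^+_{M,l}},\quad M\ge2,\ l\ge1,
\end{equation}
for $\operatorname{Re}z\in I$ and $0<\operatorname{Im}z\le1$.

\smallskip\noindent
\textit{Step II.} We show that $B_\ep$ has norm $O(\ep)$ on each $\cK^+_{M,l}$. Let $Q_j=1_{[j,j+1)}(A_\kappa)$, $j\in\mathbb Z$. The operator $B(t)=\e^{\i tA_\kappa}B_\ep\e^{-\i tA_\kappa}$ is multiplication by $B_\ep(\e^tx)$. By \eqref{eq:diffH} it is $O(\ep)$, together with all its $t$-derivatives, uniformly in $t$. Take a Schwartz function $\phi$ with $\int\phi(t)\e^{\i t\sigma}\,\d t=1$ for $|\sigma|\le2$. Then
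\[
Q_jB_\ep Q_{j'}=Q_j\Bigl(\int\phi(t)\e^{-\i t(j-j')}B(t)\,\d t\Bigr)Q_{j'}.
\]
Integration by parts gives $\|Q_jB_\ep Q_{j'}\|\le C_s\ep\inp{j-j'}^{-s}$ for all $s$. The quotient of the weights defining $\cK^+_{M,l}$ at the points $j$ and $j'$ is at most $C\inp{j-j'}^{M+l}$. The claim follows from Schur's test.

\smallskip\noindent
\textit{Step III.} Let $M=l+m+2$. For $j\le m+1$ the derivative $\partial_z^jR_\ep(z)$ is a multiple of a product of at most $m+2$ resolvents. By \eqref{eq:onestep} it is uniformly bounded from $\cK^+_{M,l}$ to $\cK^+_{l,M}$. Hence the derivatives of order $j\le m$ are Lipschitz continuous up to the real axis, which gives the boundary values and the first bound. Similarly the derivatives of order $j\le m$ of
\[
R_\ep(z)-R_0(z)=-R_\ep(z)B_\ep R_0(z)
\]
are sums of products containing one factor $B_\ep$ and at most $m+2$ resolvents. Step~II then gives the second bound.
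\end{proof}

\section{Eikonal and transport equations}\label{sec:wkb}

In this section we fix matched channels $\alpha_\ep$ and $\alpha_0$, and we construct approximate plane waves in a cone of $X_a$. The result is stated in Subsection~\ref{sub:not}. We then treat the internal motion, the phase and the amplitude, in that order.

\subsection{Notation and main proposition}\label{sub:not}

Every object $f$ below is constructed twice: $f_\ep$ from $(H_\ep,\alpha_\ep)$, and $f_0$ from $(H_0,\alpha_0)$. We omit the index in formulas valid for both. We say that $f$ is \emph{stable} in a Fr\'echet space if
\[
f_\ep,\quad f_0\quad\text{and}\quad\ep^{-1}(f_\ep-f_0)
\]
are bounded in that space, for small $\ep>0$ and all choices in Definition~\ref{def:match}.

Let $\cE_s$ be the Fr\'echet space of functions $w$ on $X$ such that $D^l\partial_{x_a}^\gamma w\in L^2_{s+|\gamma|}$ for all $l$ and $\gamma$.

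Fix a sign $\pm$, numbers $0<k_1<k_2$, a direction $\omega_0\in\Sp_a$ and $\tau\in(-1,1)$, and assume that
\begin{equation}\label{eq:cone}
\cC:=\{y\in X_a\setminus\{0\}\mid\pm\hat y\cdot\omega_0\ge\tau\}\subseteq X_a'.
\end{equation}
For small $\delta>0$ let
\[
\cO=\{\xi\in X_a\mid k_1\le|\xi|\le k_2,\ |\hat\xi-\omega_0|\le\delta\}.
\]

\begin{proposition}\label{prop:wkb}
Let $\delta>0$ be sufficiently small. Then for any $s>0$ there exist functions $w^0,w^1,w^2$ of $(x,\xi)\in X\times\cO$ with the following properties.
\begin{enumerate}[(1)]
\item\label{w1} $(H-\xi^2/2-\lambda)\e^{\i x\cdot\xi}w^0=\e^{\i x\cdot\xi}(w^1+w^2)$.
\item\label{w2} The functions $w^0,w^1$ are stable in $C^\infty(\cO;\cE_{-n-2})$, and $w^2$ is stable in $C^\infty(\cO;\cE_s)$.
\item\label{w3} All three are supported where $x_a\in\cC$, $|x_a|\ge1$ and $|x^a|\le\delta|x_a|$. On the support of $w^1$ one also has $\pm\hat x_a\cdot\omega_0\le\tau+\delta$.
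\item\label{w4} The function $w^0$ is smooth in $(x_a,\xi)$ with values in $\mathsf H^2(X^a)$, and each derivative is bounded by a multiple of a power of $\log(2+|x_a|)$. At $x_a=\pm t\xi$,
\[
w^0=\e^{\mp\i\Theta_a(t,\xi)}u+O(t^{-1})\ \text{ in }L^2(X^a)\text{ as }t\to\infty.
\]
\end{enumerate}
The range of $\ep$ depends only on $(a,\lambda_0)$.
\end{proposition}

We take $\delta$ so small that for $\xi\in\cO$ the vector $\pm\xi$ lies in the interior of $\cC$, while $\mp\xi\notin\cC$. Either $\cC\cup\{0\}$ or its complement is convex. It follows that $\cC$ is invariant under $y\mapsto y\pm t\xi$, $t\ge0$, and that
\begin{equation}\label{eq:ray}
r_\nu(y\pm t\xi)\ge c|y\pm t\xi|\ge c'(|y|+t),\quad y\in\cC.
\end{equation}
We also arrange that $|x_i-x_j|\ge c|x_a|$ for $i,j$ in different clusters, whenever $x_a\in\cC$ and $|x^a|\le2\delta|x_a|$.

Let $S^m$ be the space of smooth functions $f(y,\xi)$ on $\cC\times\cO$ such that for all $\gamma,\beta$ and $r>0$
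\[
|\partial_y^\gamma\partial_\xi^\beta f|\le C_{\gamma,\beta,r}|y|^{m-|\gamma|}\quad\text{for }|y|\ge r.
\]
All bounds in $y$ below are understood on such sets $|y|\ge r$. We write $f\in\bS^m$ if $f_\ep$ and $f_0$ are bounded in $S^m$, and $\ep^{-1}(f_\ep-f_0)$ is bounded in $S^{m+1}$. Clearly $\bS^m\bS^{m'}\subseteq\bS^{m+m'}$. For functions with values in a Fr\'echet space $\cY$ we write $\bS^m(\cY)$, the bounds being imposed in every seminorm.

When we differentiate $f(y\pm t\xi,\xi)$ in $\xi$, each factor $t$ comes with a $y$-derivative of $f$. Hence \eqref{eq:ray} shows that the map
\begin{equation}\label{eq:int}
f\longmapsto\int_0^\infty f(y\pm t\xi,\xi)\,\d t
\end{equation}
sends $S^m$ to $S^{m+1}$ for $m\le-2$, and $\bS^m$ to $\bS^{m+1}$ for $m\le-3$. On $\bS^{-2}$ it may lose a factor $\log(1/\ep)$. This borderline case is the origin of the last term in \eqref{eq:Theta}. To handle it we use the decreasing function
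\begin{equation}\label{eq:mu}
\mu_\ep(r)=\ep r^{-2}+\ep^2(\ep r)^{-1/2}\inp{\ep r}^{-1},\qquad\int_r^\infty\mu_\ep(t)\,\d t\le C_r\ep.
\end{equation}

\subsection{Internal motion}

Put $D^a=x^a\cdot\nabla_{x^a}$. For $r=0,2$ let $\cY^r$ be the Fr\'echet space of functions $f$ on $X^a$ such that $\inp{x^a}^j(D^a)^lf\in\mathsf H^r(X^a)$ for all $j,l\ge0$. Let $\Pi_\ep$ be the spectral projection of $H^a_\ep$ for its eigenvalues near $\lambda_0$, and set
\[
\bar R=(H^a-\lambda)^{-1}(1-\Pi),\qquad\cU(t)=\e^{\i t(H^a-\lambda)}\Pi.
\]
If $\#a=N$, then $\cY^r=\mathbb C$, $\bar R=0$ and $\cU(t)=1$.

\begin{lemma}\label{lem:int}
The eigenfunction $u$ is stable in $\cY^2$. For small $\ep$ and all $t\in\R$ the operators
\[
\bar R_\ep,\quad\cU_\ep(t),\quad\ep^{-1}(\bar R_\ep-\bar R_0),\quad\ep^{-1}\inp t^{-1/2}\bigl(\cU_\ep(t)-\cU_0(t)\bigr)
\]
form an equicontinuous family from $\cY^0$ to $\cY^2$.
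\end{lemma}

\begin{proof}
Let $z$ run over a small fixed circle around $\lambda_0$. Conjugate $H^a_\ep$ by $\e^{\i\zeta\cdot x^a}\e^{\i tA^a}$, where $\zeta\in X^a$. By Hardy's inequality the result is a smooth function of $(\zeta,t)$ with values in $\mathcal L(\mathsf H^2,L^2)$, with bounds uniform in $\ep$. The conjugated resolvent is therefore smooth with values in $\mathcal L(L^2,\mathsf H^2)$. Differentiating at $(\zeta,t)=0$ we see that the resolvents $(H^a_\ep-z)^{-1}$ are equicontinuous from $\cY^0$ to $\cY^2$.

By \eqref{eq:diffH}, applied to the subsystem, $H^a_\ep-H^a_0$ is $O(\ep)$ on $\cY^0$. The formulas
\[
\Pi=-\frac1{2\pi\i}\oint(H^a-z)^{-1}\,\d z,\qquad\bar R=\frac1{2\pi\i}\oint(z-\lambda)^{-1}(H^a-z)^{-1}\,\d z
\]
now give the assertions on $\bar R$, and the same assertions for $\Pi$.

The range of $\Pi_0$ is finite-dimensional, so it equals $\Pi_0\cY^0$ and lies in $\cY^2$. For small $\ep$ the projection $\Pi_\ep$ maps it onto $\operatorname{Ran}\Pi_\ep$, decreasing norms by at most a factor two. Thus the $L^2$ unit ball of $\operatorname{Ran}\Pi_\ep$ is uniformly bounded in $\cY^2$. This proves the equicontinuity of $\cU_\ep(t)$. Since $u_\ep-\Pi_0u_\ep=(\Pi_\ep-\Pi_0)u_\ep$, it also proves the stability of $u$.

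Finally, Taylor's formula gives $H^a_\ep-H^a_0=c_a\ep+O(\ep^2\inp{x^a})$ for a constant $c_a$. Apply this to a normalized eigenfunction $f\in\operatorname{Ran}\Pi_\ep$ with eigenvalue $\tilde\lambda$. We obtain $\|(H^a_0+c_a\ep-\tilde\lambda)f\|\le C\ep^2$, and hence $\tilde\lambda=\lambda_0+c_a\ep+O(\ep^2)$. So the eigenvalues near $\lambda_0$ differ from each other by $O(\ep^2)$, and
\[
\|\cU_\ep(t)-\Pi_\ep\|\le C\min\{1,\ep^2|t|\}\le C\ep|t|^{1/2}.
\]
This operator takes values in $\operatorname{Ran}\Pi_\ep$, and $\cU_0(t)=\Pi_0$. The last assertion follows.
\end{proof}

\subsection{Eikonal equation}

The Coulomb interaction between the centres of the clusters is
\[
U_\ep(y)=\sum_\nu q_\nu\,g(\ep r_\nu(y))/r_\nu(y).
\]
It is even, it belongs to $\bS^{-1}$, and $U(t\xi)=\partial_t\Theta_a(t,\xi)$. We solve the eikonal equation $\frac12|\xi+\nabla Y|^2+U=\frac12\xi^2$ to second order by setting
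\begin{align*}
Z(y,\xi)&=\pm\int_0^\infty(\nabla U)(y\pm t\xi)\,\d t,\\
Y(y,\xi)&=\pm\lim_{T\to\infty}\Bigl(\int_0^T\bigl(U+\tfrac12|Z|^2\bigr)(y\pm t\xi,\xi)\,\d t-\Theta_a(T,\xi)\Bigr).
\end{align*}
The limit exists since $U(y\pm t\xi)-U(t\xi)=O(t^{-2})$. With $\nabla=\nabla_y$ we have
\begin{subequations}
\begin{gather}
\xi\cdot\nabla Y+\tfrac12|Z|^2+U=0,\label{eq:eik}\\
Y(\pm t\xi,\xi)=\mp\Theta_a(t,\xi)\pm\tfrac12\int_t^\infty|Z(\pm t'\xi,\xi)|^2\,\d t'.\label{eq:axis}
\end{gather}
\end{subequations}

\begin{lemma}\label{lem:eik}
One has $Z\in\bS^{-1}$, $\nabla Y-Z\in\bS^{-2}$ and $\e^{\i Y}\in\bS^1$. Each derivative of $\e^{\i Y}$ is bounded by a multiple of a power of $\log(2+|y|)$. Moreover
\begin{equation}\label{eq:div}
|\partial_y^\gamma\partial_\xi^\beta\operatorname{div}(Z_\ep-Z_0)|\le C|y|^{-|\gamma|}\mu_\ep(|y|).
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{eq:int}, $Z$ is bounded in $S^{-1}$. From \eqref{eq:diffV} and \eqref{eq:ray} we get
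\[
|\partial_y^\gamma\partial_\xi^\beta(Z_\ep-Z_0)|\le C\ep^2\int_{|y|}^\infty r^{-|\gamma|}\inp{\ep r}^{-2}\,\d r.
\]
The right-hand side is at most $C\ep|y|^{-|\gamma|}$, so $Z\in\bS^{-1}$. For $|\gamma|\ge1$ it is also at most $C|y|^{1-|\gamma|}\mu_\ep(|y|)$, which gives \eqref{eq:div}. Next, $\nabla Y-Z$ is the image of $\pm\frac12\nabla|Z|^2\in\bS^{-3}$ under \eqref{eq:int}, so it belongs to $\bS^{-2}$.

It remains to control $Y$ at one point. On the axis the integral defining $Z$ can be evaluated:
\[
Z_\ep(\pm t\xi,\xi)=t^{-1}\sum_\nu g(\ep tv_\nu)\nabla_\xi\eta_\nu.
\]
Hence $\frac12|Z_\ep(\pm t\xi,\xi)|^2=t^{-2}\Xi(\ep t,\xi)$, where $\Xi(r,\xi)$ is smooth and bounded with bounded derivatives, and $\partial_r\Xi(0,\xi)=\vartheta_a(\xi)$. Splitting the integral at $t=1/\ep$ we find
\[
\int_1^\infty t^{-2}\bigl(\Xi(\ep t,\xi)-\Xi(0,\xi)\bigr)\,\d t=\vartheta_a(\xi)\,\ep\log(1/\ep)+O(\ep)
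\]
in $C^\infty(\cO)$. By \eqref{eq:Theta} the difference $\Theta_{a,\ep}(1,\xi)-\Theta_{a,0}(1,\xi)$ has the same expansion. The logarithms therefore cancel in \eqref{eq:axis} at $t=1$, and $Y(\pm\xi,\xi)$ is stable in $C^\infty(\cO)$.

Now integrate $\nabla Y\in\bS^{-1}$ from $\pm\xi$ to $\pm\omega_0$, then along the axis of $\cC$, and then along a circular arc to $y$. This gives
\[
|\partial_\xi^\beta Y|\le C\log(2+|y|),\qquad|\partial_\xi^\beta(Y_\ep-Y_0)|\le C\ep\inp y.
\]
Together with $\nabla Y\in\bS^{-1}$ these bounds imply the assertions on $\e^{\i Y}$.
\end{proof}

\subsection{Transport equations}

\begin{proof}[Proof of Proposition~\ref{prop:wkb}]
\textit{Step I.} Write $y=x_a$. Take $\chi\in C_{\rm c}^\infty((-1,1))$ with $\chi=1$ on $[-1/2,1/2]$, and define
\begin{align*}
\widetilde V&=\chi\bigl(|x^a|/(2\delta|y|)\bigr)\bigl(V_a(y+x^a)-U(y)\bigr),\\
L&=\xi\cdot p_a+H^a-\lambda,\\
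Q&=\tfrac12(p_a+\nabla Y)^2-\tfrac12|Z|^2+\widetilde V.
\end{align*}
By \eqref{eq:eik} we have, in the region $y\in\cC$, $|x^a|\le\delta|y|$,
\begin{equation}\label{eq:conj}
\e^{-\i(x\cdot\xi+Y)}(H-\xi^2/2-\lambda)\e^{\i(x\cdot\xi+Y)}=L+Q.
\end{equation}
The Coulomb part of $V_a$ equals $U(y)$ at $x^a=0$. Hence the mean value theorem, Condition~\ref{cond} and \eqref{eq:diffV} give
\begin{equation}\label{eq:tildeV}
\begin{split}
|\partial_y^\gamma(D^a)^l\widetilde V|&\le C\inp{x^a}|y|^{-2-|\gamma|},\\
|\partial_y^\gamma(D^a)^l(\widetilde V_\ep-\widetilde V_0)|&\le C\inp{x^a}\ep^2\inp{\ep y}^{-2}|y|^{-|\gamma|}.
\end{split}
\end{equation}
Since $\ep^2\inp{\ep y}^{-2}\le\ep/|y|$, these bounds and Lemma~\ref{lem:eik} show that $Q$ maps $\bS^m(\cY^0)$ to $\bS^{m-2}(\cY^0)$.

In particular $\rho^{(0)}:=(L+Q)u=Qu$ belongs to $\bS^{-2}(\cY^0)$. More precisely,
\[
\rho^{(0)}-\bigl(\widetilde V-\tfrac\i2\operatorname{div}Z\bigr)u\in\bS^{-3}(\cY^0),
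\]
since the term $\frac12|Z|^2$ cancels. From \eqref{eq:div}, \eqref{eq:tildeV} and the stability of $u$ we thus obtain, in every seminorm of $\cY^0$,
\begin{equation}\label{eq:rho0}
\bigl\|\partial_y^\gamma\partial_\xi^\beta\bigl(\rho^{(0)}_\ep-\rho^{(0)}_0\bigr)\bigr\|\le C|y|^{-|\gamma|}\mu_\ep(|y|).
\end{equation}

\smallskip\noindent
\textit{Step II.} For $\rho\in\bS^m(\cY^0)$ with $m\le-2$ define
\[
(\Lambda\rho)(y,\xi)=\bar R\rho(y,\xi)\mp\i\int_0^\infty\cU(\pm t)\rho(y\pm t\xi,\xi)\,\d t.
\]
The $t$-derivative of the integrand equals $\pm\i L$ applied to the integrand. Hence $L$ maps the second term to $\Pi\rho$, and
\begin{equation}\label{eq:Lambda}
L\Lambda\rho=\rho+\xi\cdot p_a\bar R\rho.
\end{equation}

We claim that $\Lambda\rho\in\bS^{m+1}(\cY^2)$ if $m\le-3$, and also if $m=-2$ and $\rho=\rho^{(0)}$. By Lemma~\ref{lem:int} we have $\bar R\rho\in\bS^m(\cY^2)$, and the integral is bounded in $S^{m+1}(\cY^2)$. We split the difference of the integrands as
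\[
(\cU_\ep-\cU_0)\rho_\ep+\cU_0(\rho_\ep-\rho_0).
\]
By Lemma~\ref{lem:int} the first part contributes $O(\ep)$ in $S^{m+3/2}(\cY^2)$. The second part contributes $O(\ep)$ in $S^{m+2}(\cY^2)$. For $m\le-3$ this follows from \eqref{eq:int}, and for $\rho=\rho^{(0)}$ it follows from \eqref{eq:rho0}, \eqref{eq:ray} and \eqref{eq:mu}. The claim is proved.

\smallskip\noindent
\textit{Step III.} Put $f^{(0)}=u$, and recursively
\[
f^{(j+1)}=-\Lambda\rho^{(j)},\qquad\rho^{(j+1)}=Qf^{(j+1)}-\xi\cdot p_a\bar R\rho^{(j)}.
\]
By Steps~I and II, $f^{(j)}\in\bS^{-j}(\cY^2)$ and $\rho^{(j)}\in\bS^{-2-j}(\cY^0)$. Fix an integer $j_0>s+n$ and let $f=\sum_{j\le j_0}f^{(j)}$. By \eqref{eq:Lambda} we have $(L+Q)f=\rho^{(j_0)}$.

Take $\chi_1\in C^\infty(\R)$ vanishing on $(-\infty,\tau+\delta/2]$ and equal to one on $[\tau+\delta,\infty)$. Set
\[
w^0=\chi_1(\pm\hat y\cdot\omega_0)\,\bigl(1-\chi(|y|/2)\bigr)\,\chi\bigl(|x^a|/(\delta|y|)\bigr)\,\e^{\i Y}f.
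\]
We compute the left-hand side of \ref{w1} by \eqref{eq:conj}. Let $w^1$ be the sum of the terms in which $\chi_1$ is differentiated, and let $w^2$ be the rest. Then \ref{w1} and \ref{w3} hold, and $w^0,w^1\in\bS^1(\cY^0)$.

The function $w^2$ contains three kinds of terms. The term with $\e^{\i Y}\rho^{(j_0)}$ belongs to $\bS^{-1-j_0}(\cY^0)$. The terms in which the second cut-off is differentiated have compact support. The terms in which the third cut-off is differentiated are supported where $|x^a|\ge\delta|y|/2$, so they belong to every $\bS^m(\cY^0)$.

An element of $\bS^m(\cY^0)$ supported as in \ref{w3} is stable in $C^\infty(\cO;\cE_{s'})$ whenever $s'+m+1<-n/2$. This proves \ref{w2}. Finally \ref{w4} follows from Lemma~\ref{lem:eik} and \eqref{eq:axis}.
\end{proof}

\section{Stationary scattering theory}\label{sec:stat}

We derive a formula for the scattering matrix, of the type used in \cite{IK,Sk1,Bo}. Theorem~\ref{thm:weak} follows from it directly. For Theorem~\ref{thm:point} we then remove the angular averages from the formula.

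\subsection{Representation of the scattering matrix}

Let $I$ and $\ep_0$ be as in Theorem~\ref{thm:key}, with $I$ lying above $\lambda_0$ and $\lambda_0'$. We apply Proposition~\ref{prop:wkb} to $\alpha$ with the lower sign, and to $\beta$ with the upper sign. The radial bounds of $\cO$ are chosen such that $k=\sqrt{2(E-\lambda)}$ stays in a compact subset of $(k_1,k_2)$ for $E\in I$ and small $\ep$, and likewise for $\beta$. Put
\[
\Phi^-(E,\omega)=(2\pi)^{-n_a/2}k^{(n_a-2)/2}\e^{\i kx\cdot\omega}w^0(x,k\omega),\qquad T^-=(H-E)\Phi^-.
\]
Define $\Phi^+(E,\omega')$ and $T^+(E,\omega')$ in the same way from $\beta$.

Let $\varphi$ and $\varphi'$ be smooth functions on $\Sp_a$ and $\Sp_b$, supported in the open caps of radius $\delta$ on which these objects are defined. We write $T^-(E)\varphi=\int T^-(E,\omega)\varphi(\omega)\,\d\omega$, and similarly for the other three functions.

Since $\lambda_\ep-\lambda_0=O(\ep)$, the map $(E,\omega)\mapsto k\omega$ is stable in $C^\infty$. Hence a function of $\xi$ which is stable in $C^{m+1}$ becomes a function of $(E,\omega)$ which is stable in $C^m$.

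Let $\cN_M$ be the Banach space of functions $f$ with $D^lf\in L^2_M$ for $l\le M$. It embeds continuously into $\mathcal D(A_\kappa^M)$, and hence into $\cK^\pm_{M,l}$ for all $l$.

\begin{lemma}\label{lem:smear}
Let $m$ and $M$ be given, and let $s$ in Proposition~\ref{prop:wkb} be sufficiently large. Then $T^-\varphi$ and $T^+\varphi'$ are stable in $C^m(I;\cN_M)$, and $\Phi^+\varphi'$ is stable in $C^m(I;L^2_{-n-m-3})$.
\end{lemma}

\begin{proof}
Each application of $D$ or $\partial_\xi$ to $\e^{\i x\cdot\xi}$ costs one factor $\inp x$. With Proposition~\ref{prop:wkb}~\ref{w2} this takes care of $\Phi^+\varphi'$ and of the contributions from $w^2$.

On the support of $w^1$ the direction $\hat x_a$ stays away from both $\omega$ and $-\omega$, since $|\tau|<1$ and $\delta$ is small. The spherical gradient therefore obeys $|\nabla_\omega(x\cdot\omega)|\ge c|x|$ there. Each integration by parts in $\omega$ gains a factor $\inp x^{-1}$, while the $\omega$-derivatives of $w^1$ remain stable in $\cE_{-n-2}$. Sufficiently many such integrations prove the assertion for $T^-\varphi$, and likewise for $T^+\varphi'$.
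\end{proof}

\begin{proposition}\label{prop:rep}
Let $s$ be sufficiently large. Then for $\ep=0$ and all small $\ep>0$, and for almost every $E\in I$,
\begin{equation}\label{eq:rep}
\begin{split}
\inp{\varphi',\widetilde S(E)\varphi}={}&-2\pi\i\bigl\langle\Phi^+(E)\varphi',T^-(E)\varphi\bigr\rangle\\
&+2\pi\i\bigl\langle T^+(E)\varphi',R(E+\i0)T^-(E)\varphi\bigr\rangle.
\end{split}
\end{equation}
\end{proposition}

\begin{proof}
\textit{Step I.} The parameter $\ep$ is fixed. Let $\psi$ and $\psi'$ be smooth functions supported in the interior of $I$. Define $f$ and $f'$ by $\Gamma_\alpha f=\psi\otimes\varphi$ and $\Gamma_\beta f'=\psi'\otimes\varphi'$. Consider the wave packet
\begin{align*}
F^-(t)&=\int\e^{-\i tE}\psi(E)\Phi^-(E)\varphi\,\d E\\
&=(2\pi)^{-n_a/2}\int\e^{\i(x\cdot\xi-t\xi^2/2-t\lambda)}w^0(x,\xi)\hat f(\xi)\,\d\xi.
\end{align*}
By Proposition~\ref{prop:wkb}~\ref{w4} it is a smooth function of $t$ with values in $\mathsf H^2(X)$. Moreover, in $L^2(X)$ as $|t|\to\infty$,
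\begin{equation}\label{eq:stat}
F^-(t)=(\i t)^{-n_a/2}\e^{\i(x_a^2/(2t)-t\lambda)}w^0(x,x_a/t)\hat f(x_a/t)+o(1).
\end{equation}
Indeed, for $|x_a|\le C|t|$ stationary phase gives this formula with an error in $L^2(X^a)$ of order $|t|^{-n_a/2-1}$ times a power of $\log|t|$. For $|x_a|>C|t|$, with $C$ large, the integral decays rapidly by non-stationary phase.

The same expansion holds with $w^0$ replaced by $\e^{\i\Theta_a(|t|,\xi)}u$. For $t<0$ this replacement gives the comparison dynamics in \eqref{eq:W}. By Proposition~\ref{prop:wkb}~\ref{w4} the latter thus differs from $F^-(t)$ by $o(1)$ as $t\to-\infty$. For $t>0$ the leading term of \eqref{eq:stat} vanishes, since $t\xi\notin\cC$ for $\xi\in\cO$. So $F^-(t)\to0$ as $t\to+\infty$.

Define $F^+(t)$ analogously from $\psi'$ and $\Phi^+\varphi'$. It approaches the comparison dynamics for $f'$ as $t\to+\infty$.

\smallskip\noindent
\textit{Step II.} Put $G^\pm(t)=(H-\i\partial_t)F^\pm(t)$. Then
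\[
G^-(t)=\int\e^{-\i tE}\psi(E)T^-(E)\varphi\,\d E,
\]
and similarly for $G^+$. By Lemma~\ref{lem:smear}, $\|G^\pm(t)\|\le C\inp t^{-2}$. Since $\frac{\d}{\d t}\e^{\i tH}F^\pm=\i\e^{\i tH}G^\pm$, Step~I gives
\begin{align*}
W^-_\alpha f&=-\i\int_\R\e^{\i tH}G^-(t)\,\d t,\\
\e^{-\i tH}W^+_\beta f'&=F^+(t)+\i\int_0^\infty\e^{\i t'H}G^+(t+t')\,\d t'.
\end{align*}
Therefore
\begin{align*}
\inp{W^+_\beta f',W^-_\alpha f}={}&-\i\int_\R\inp{F^+(t),G^-(t)}\,\d t\\
&-\int_0^\infty\!\!\int_\R\bigl\langle G^+(t+t'),\e^{-\i t'H}G^-(t)\bigr\rangle\,\d t\,\d t'.
\end{align*}
The double integral converges absolutely, so we may insert a factor $\e^{-\sigma t'}$ and let $\sigma\to0_+$ afterwards. We apply Plancherel's formula in $t$ to both terms, using for the first one the weighted spaces of Lemma~\ref{lem:smear}. We also use
\[
\int_0^\infty\e^{-\i t'(H-E-\i\sigma)}\,\d t'=-\i R(E+\i\sigma).
\]
By Theorem~\ref{thm:key} the limit $\sigma\to0_+$ can be taken under the $E$-integral. It follows that $\inp{W^+_\beta f',W^-_\alpha f}$ is the integral of $\overline{\psi'}\psi$ times the right-hand side of \eqref{eq:rep}. By definition it is also the integral of $\overline{\psi'}\psi$ times the left-hand side. As $\psi$ and $\psi'$ are arbitrary, \eqref{eq:rep} follows.
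\end{proof}

\subsection{Convergence at fixed energy}

\begin{proof}[Proof of Theorem~\ref{thm:weak}]
By compactness it suffices to work on an interval $I$ from Theorem~\ref{thm:key}, with $\kappa=0$. For any $\omega_0\in\Sp_a'$ the inclusion \eqref{eq:cone} holds if $\tau$ is close to $1$, and likewise for $b$. By a partition of unity we may thus assume that $\varphi$ and $\varphi'$ are as in Proposition~\ref{prop:rep}. This reduction does not affect the range of $\ep$.

Given $m$, take $M=n+m+3$ in Lemma~\ref{lem:smear}. Then the first term on the right-hand side of \eqref{eq:rep} is stable in $C^m(I)$. So is the second term, by Theorem~\ref{thm:key} with $l=n+1$.

In particular each $\inp{\varphi',\widetilde S_\ep(\cdot)\varphi}$ agrees almost everywhere with a continuous function, which is bounded by $\|\varphi'\|\|\varphi\|$. The test functions are dense, so these continuous functions define a weakly continuous family of contractions. This proves (1). For this version \eqref{eq:rep} holds at every $E\in I$, and its stability is the assertion (2). The final statement follows by density.
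\end{proof}

\subsection{Pointwise convergence}

Without an angular average the terms $\e^{\i x\cdot\xi}w^1$ do not decay rapidly. They are however localized in the spectrum of $A_\kappa$. Let $1=\sum_{j\ge0}\phi_j$ be a standard smooth radial dyadic partition of unity on $X$, with $\phi_j$ supported in $2^{j-1}\le|x|\le2^{j+1}$ for $j\ge1$.

\begin{lemma}\label{lem:mellin}
Let $c>0$ and $l,M\ge0$, and let $\xi$ range over a bounded set. Suppose that $w\in\cE_{-l}$ is supported where $\pm(\hat x\cdot\xi-\kappa)\ge c$. Then
\[
\|\phi_j\e^{\i x\cdot\xi}w\|_{\cK^\pm_{M,l+1}}\le C(w)2^{-j},
\]
respectively, where $C(\cdot)$ is a continuous seminorm on $\cE_{-l}$ independent of $j$ and $\xi$. Thus the sum over $j$ defines $\e^{\i x\cdot\xi}w$ as an element of $\cK^\pm_{M,l+1}$.
\end{lemma}

\begin{proof}
The two signs are symmetric, and we take the upper one. Put $f_j=\phi_j\e^{\i x\cdot\xi}w$. Each $f_j$ lies in $\cN_M$, so we may assume that $j$ is large. The Mellin transform
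\[
(\mathcal Mf)(\sigma,\theta)=(2\pi)^{-1/2}\int_0^\infty r^{n/2-\i\sigma}\e^{-\i\kappa\inp r}f(r\theta)\,\frac{\d r}r
\]
is unitary from $L^2(X)$ onto $L^2(\R\times\Sp^{n-1})$, and it turns $A_\kappa$ into multiplication by $\sigma$. For $f=f_j$ the phase of the integral is $\Psi=r\theta\cdot\xi-\kappa\inp r-\sigma\log r$. If $\sigma\le c2^{j-3}$, then on the support of $f_j$
\[
r\partial_r\Psi\ge c'(2^j+|\sigma|),\qquad|(r\partial_r)^i\Psi|\le C_i2^j\quad\text{for }i\ge2.
\]
We integrate by parts with $r\partial_r=D$ and apply the Cauchy--Schwarz inequality in $r$. For these $\sigma$ and any $i$ we obtain
\[
\|(\mathcal Mf_j)(\sigma,\cdot)\|_{L^2(\Sp^{n-1})}\le C_i(w)2^{jl}(2^j+|\sigma|)^{-i}.
\]
For large $i$ this gives the desired bound on $\sigma\le c2^{j-3}$. On the remaining half-line the weight $\inp\sigma^{-l-1}$ is at most $C2^{-j(l+1)}$, while $\|f_j\|\le C(w)2^{jl}$.
\end{proof}

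\begin{proof}[Proof of Theorem~\ref{thm:point}]
\textit{Step I.} By compactness it suffices to work near one admissible triple $(E_0,\omega'_0,\omega_0)$. Let $\xi_0$ and $\xi'_0$ be its momenta from Definition~\ref{def:adm}. Both have length at least $\sqrt{2d(E_0)}$, since $\lambda_0,\lambda'_0\in\cT$. By Definition~\ref{def:adm}~\ref{adm1} we can choose
\[
\max_{c>b}|(\xi'_0)_c|<\kappa_1<\kappa<\kappa_2<\sqrt{2d(E_0)}.
\]

For $\beta$ and the upper sign we take $\tau=\kappa_1/|\xi_0'|$. A unit vector $y\in X_c$ with $c>b$ obeys $y\cdot\xi_0'\le|(\xi'_0)_c|<\kappa_1$, so \eqref{eq:cone} holds. For $\alpha$ and the lower sign we take $\tau=-\kappa_2/|\xi_0|$. Here \eqref{eq:cone} holds because $\#a=2$ implies $X_a'=X_a\setminus\{0\}$.

We take $\delta$ small and the radial bounds $k_1,k_2$ close to $|\xi_0|$ and to $|\xi'_0|$, respectively. By Proposition~\ref{prop:wkb}~\ref{w3} there is then $c_0>0$ such that
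\begin{equation}\label{eq:sep}
\begin{split}
\hat x\cdot\xi&\ge\kappa+c_0\quad\text{on the support of $w^1$ for $\alpha$},\\
\hat x\cdot\xi'&\le\kappa-c_0\quad\text{on the support of $w^1$ for $\beta$}.
\end{split}
\end{equation}
We use Theorem~\ref{thm:key} with this $\kappa$, and we shrink $I$ and $\ep_0$ to fit the radial bounds. In Step~III we shrink these parameters once more. None of the choices depends on the number $m$ of derivatives, which we now fix.

\smallskip\noindent
\textit{Step II.} We treat the second term of \eqref{eq:rep}. Let $l=n+m+4$ and $M=l+m+2$. Any $\xi$-derivative of $\e^{\i x\cdot\xi}w^1$ of order at most $m+1$ has the form $\e^{\i x\cdot\xi}w$, where $w$ is stable in $\cE_{-l+1}$ and supported as in \eqref{eq:sep}. So Lemma~\ref{lem:mellin} applies to it, and the dyadic series converges uniformly in $\xi$. For large $s$ the term $\e^{\i x\cdot\xi}w^2$ is stable in $C^{m+1}(\cO;\cN_M)$.

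It follows that $T^-(E,\omega)$ is stable in $C^m$ with values in $\cK^+_{M,l}$, and that $T^+(E,\omega')$ is stable in $C^m$ with values in $\cK^-_{M,l}$. By Theorem~\ref{thm:key} the function
\[
t_2(E,\omega',\omega)=\bigl\langle T^+(E,\omega'),R(E+\i0)T^-(E,\omega)\bigr\rangle
\]
is then well defined and stable in $C^m$.

Integration against $\varphi$ commutes with the dyadic decomposition. Hence the integral of $T^-(E,\omega)\varphi(\omega)$ in $\cK^+_{M,l}$ is the function $T^-(E)\varphi$ of Lemma~\ref{lem:smear}, and likewise for $T^+$. Therefore $t_2$ is the kernel of the second inner product in \eqref{eq:rep}.

\smallskip\noindent
\textit{Step III.} We treat the first term of \eqref{eq:rep}. Suppose first that $b\ne a$. As $\#a=2$, we have $X_a\cap X_b=X_c$ for some $c>b$. So the cone $\cC$ for $\beta$ does not meet $X_a$. By Proposition~\ref{prop:wkb}~\ref{w3} the supports of $\Phi^+$ and $T^-$ are disjoint for small $\delta$. The term vanishes, and we set $t_1=0$.

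Suppose next that $b=a$. By Definition~\ref{def:adm}~\ref{adm2} we can arrange that $|\xi-\xi'|\ge c_1>0$ for all the momenta involved. Let $w'$ denote the function $w^0$ for $\beta$, and let $w=w^1+w^2$ for $\alpha$. Both are stable in $C^\infty$ with values in $\cE_{-n-2}$. By Leibniz' rule and the Cauchy--Schwarz inequality,
\[
\inp x^{2j-2n-4}\,p_a^{2j}\bigl(\overline{w'}w\bigr)
\]
is stable in $C^\infty$ with values in $L^1(X)$, for every $j$. For large $j$ the integral
\[
|\xi-\xi'|^{-2j}\int_X\e^{\i x\cdot(\xi-\xi')}\,p_a^{2j}\bigl(\overline{w'}w\bigr)\,\d x
\]
is thus stable in $C^{m+1}$ as a function of $(\xi',\xi)$. Substitute $\xi=k\omega$ and $\xi'=k'\omega'$, and multiply by the normalizing factors of $\Phi^\pm$. We obtain a function $t_1(E,\omega',\omega)$ which is stable in $C^m$.

This function is the kernel of the first inner product in \eqref{eq:rep}. To see this, insert a cut-off $\chi(|x|/r)$ in that inner product and take the angular integrals outside. Then integrate by parts $2j$ times in $x_a$, and let $r\to\infty$ by dominated convergence.

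\smallskip\noindent
\textit{Step IV.} By \eqref{eq:rep} we have shown that
\[
\widetilde S(E,\omega',\omega)=-2\pi\i\,(t_1-t_2)(E,\omega',\omega)
\]
near $(E_0,\omega_0',\omega_0)$, and that the right-hand side is stable in $C^m$. The left-hand side does not depend on $s$. The neighbourhood and $\ep_0$ do not depend on $m$. Hence the kernel is smooth there and satisfies \eqref{eq:main} for all $\gamma$. The last assertion of the theorem follows from \eqref{eq:ren}.
\end{proof}

\end{document}
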